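# ARTIFACT-FREE WAVE-EQUATION ANGLE GATHERS UNDER THE BOLKER CONDITION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. In the single scattering approximation, seismic data depend on more variables than the medium perturbation. An angle transform converts them into a family of images, which should agree when the background is correct. Stolk and de Hoop proved that the wave-equation angle transform has no artifacts if the rays are nowhere horizontal and the angle parameter is small enough. We construct an explicit wave-equation transform that needs neither restriction. It treats caustics, turning rays, all dips and all scattering angles less than $\pi$. For small subsurface offsets it is an invertible Fourier integral operator without artifacts as soon as the Bolker condition holds, and it gives correct amplitudes without ray tracing. The Bolker condition is necessary for the existence of any such operator. We also find the optimal parameter range for the original transform, and show that a topological obstruction prevents, in general, an invertible extension of the new one to all data. Pseudodifferential annihilators that test all data are nevertheless obtained.

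## 1. INTRODUCTION

A seismic reflection experiment records the waves that return to the surface, as a function of source position, receiver position and time. After linearization about a smooth background velocity, the data are given by a Fourier integral operator $F$ applied to the medium perturbation [1, 11]. The adjoint of $F$ positions the singularities correctly if each singularity of the data comes from only one pair of rays. This is the Bolker, or traveltime injectivity, condition [3, 7].

The background has to be estimated from the same data. To this end one forms a family of images indexed by an angle variable, the common image point gathers, and tests whether they agree. The test is meaningful only if the correct background produces no artifacts, that is, no singularities at wrong positions. In the presence of caustics, gathers of Kirchhoff type do contain artifacts [12, 18].

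Stolk and de Hoop [13, Theorem 7.1 and Proposition 7.2], see also [15], analyzed a wave-equation angle transform based on downward continuation (cf. [10]). They showed that it is free of artifacts, that it is invertible when the subsurface offset is cut off to a small ball, and that it can be weighted to give correct amplitudes. They assume that the rays are nowhere horizontal (the double-square-root, or DSR, assumption) and that the angle parameter satisfies $|p|<1/(2\sup c)$. In [16, 17] depth is replaced by a curvilinear pseudodepth, which must still be monotone along all rays. Inversion formulas with horizontal offset that avoid ray tracing are given in [8, 6].

Less is known under the Bolker condition alone. Invertible extensions of $F$ were constructed microlocally in [14], from phase functions determined by the rays. Kirchhoff artifacts have nonzero slope in the gathers [12]. Symes [19] observed at the kinematic level that traveltime injectivity keeps the artifacts of reverse time shot-geophone migration away from zero offset. There the offset direction must be adapted to the dip, and horizontal and vertical offsets are combined in [2]. The reverse time inversion of [9] uses a single source, and excludes caustics in the source field.

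In this paper we show that the Bolker condition is the exact hypothesis for the theorem of Stolk and de Hoop, once the transform is suitably changed. We continue sources and receivers in reverse time (section 4), and integrate over source offsets perpendicular to a unit vector $\omega$. This vector turns out to be the direction of the source ray at the image point. Decomposing a wavefield by local slant stacks is a familiar idea in geophysics [20], and our amplitude weight is modeled on the one in [9].

The main result is Theorem 5.1 with Proposition 5.2. One explicit transform is artifact-free, invertible and of correct amplitude for every illuminated dip and angle if the Bolker condition holds, and no invertible transform is artifact-free if it fails. Proposition 3.1 gives the optimal range of $p$ for the original transform. Our transform contains a cutoff to small offsets. In [13] such a cutoff is needed for invertibility only, whereas we also use it to exclude artifacts. Theorem 6.2 shows that without the DSR assumption a restriction of this kind is unavoidable for invertible gathers in the source direction. Corollary 7.1 gives annihilators that also test the data outside the cutoff.

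## 2. BORN MODELING AND RAY PAIRS

We write $x=(x',z)\in\mathbb R^n$, $n\ge2$, with $z$ the depth, and identify $s,r\in\mathbb R^{n-1}$ with points of the surface $z=0$. The background $c$ is smooth and positive on $\mathbb R^n$, and the metric $c^{-2}dx^2$ is complete. All symbols are classical. For the calculus of Fourier integral operators we refer to [5, chapter XXV]. A conic set is called compact if it is compact modulo dilations.

Let $G$, with kernel $G(x,y,t-t')$, be the causal solution operator of $P=c^{-2}\partial_t^2-\Delta$. Let $X$ be an open subset of $\{z>0\}$. The Born data of $\delta c\in\mathcal E'(X)$ are

$$
(F\delta c)(s,r,t)=\partial_t^2\int \big(G(s,x,\cdot)*G(r,x,\cdot)\big)(t)\;2c(x)^{-3}\delta c(x)\,dx. \tag{1}
$$

We denote by $\gamma_{x,\alpha}(t)$ the ray that leaves $x$ in the direction $\alpha\in S^{n-1}$. Position and direction evolve by

$$
\dot x=c\,\alpha,\qquad \dot\alpha=-\nabla c+(\alpha\cdot\nabla c)\,\alpha. \tag{2}
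$$

At frequency $\tau\neq0$ the ray carries the spatial covector $-\tau\alpha/c$.

The data are used on an open conic set $\Gamma$ of covectors $(s,r,t,\sigma,\rho,\tau)$ with $t>0$, $\tau\ne0$. Grazing rays are excluded by requiring that on $\Gamma$ the vertical slownesses

$$
\nu_s=\big(c(s)^{-2}-|\sigma|^2/\tau^2\big)^{1/2},\qquad \nu_r=\big(c(r)^{-2}-|\rho|^2/\tau^2\big)^{1/2}
$$

be real and positive. Throughout, $\psi$ is a pseudodifferential cutoff of order $0$, with compactly supported kernel and with microsupport in a compact conic set $K\subset\Gamma$. Its principal symbol is also written $\psi$.

A *ray pair* is a tuple $q=(y,\beta,t_s;x,\alpha,t_r;\tau)$ with $x,y\in X$ and $t_s,t_r>0$, such that $s=\gamma_{y,\beta}(t_s)$ and $r=\gamma_{x,\alpha}(t_r)$ lie on the surface and

$$
\lambda(q):=(s,r,t_s+t_r,\sigma,\rho,\tau)\in\Gamma .
$$

Here $\sigma,\rho$ are the horizontal parts of the covectors at the two endpoints. We put

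$$
\xi(q)=-\tau\big(\beta/c(y)+\alpha/c(x)\big).
$$

The ray pairs form a manifold $\mathcal P$ of dimension $4n-1$. Both $(y,\beta,x,\alpha,\tau)$ and $(\lambda,t_s)$ are local coordinates on it. Thus $\lambda$ is a submersion. Its fibers are tangent to the vector field $V$ that moves $(y,\beta)$ forward and $(x,\alpha)$ backward along (2). The pairs with $\lambda(q)\in K$ and with $x,y$ in a compact subset of $X$ form a compact conic set.

A pair is *closed* if $y=x$. The closed pairs form a submanifold $\mathcal C$ of dimension $3n-1$, and we set $\Sigma=\lambda(\mathcal C)$.

**Assumption 1.** *For every closed pair $\alpha+\beta\ne0$, and both rays stay in $z>0$ until their endpoints.*

The first requirement excludes direct rays. The second is automatic if rays that leave the half-space do not return. Both follow from the DSR assumption.

**Theorem 2.1.** [11, 7] *With Assumption 1, $\psi F$ is a Fourier integral operator of order $(n-1)/4$ with the immersed canonical relation*

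$$
\{(\lambda(q);x,\xi(q))\mid q\in\mathcal C\}. \tag{3}
$$

*The contribution of $q$ has nonzero principal symbol if $\psi(\lambda(q))\neq0$.*

**Assumption 2.** *(Bolker condition) The map $\lambda$ is injective on $\mathcal C$.*

## 3. THE RANGE OF THE DOUBLE-SQUARE-ROOT ANGLE TRANSFORM

The DSR assumption requires $\dot z<-\epsilon<0$ along both rays of each closed pair. With $H(0,z)^*$ the downward continuation operator and $\chi$ a compactly supported cutoff in $h$, the transform of [13] is

$$
(A_{\rm WE}d)(x',z,p)=\int_{\mathbb R^{n-1}}(H(0,z)^*\psi d)\big(x'-\tfrac h2,x'+\tfrac h2,p\cdot h\big)\,\chi(x',z,h)\,dh .
$$

If $c\le C_0$, then by [13, Theorem 7.1] the composition $A_{\rm WE}F$ is a smooth family of pseudodifferential operators for $|p|<p_{\max}<\frac12C_0^{-1}$.

We use two facts from the proof of that theorem. Continue the two rays of a data covector down to a common depth $z$. Let $h(z)$ be their horizontal separation, $t(z)$ the remaining time, and $p(z)=(\sigma(z)-\rho(z))/2\tau$.

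First, whatever the range of $p$, $A_{\rm WE}$ is a Fourier integral operator whose canonical relation corresponds to the zeros of $t(z)-p(z)\cdot h(z)$. It is a local graph at a simple zero. Second, the bound on $p$ enters the assertion about $A_{\rm WE}F$ only through the following property: for fixed $p$ and a covector in $\Sigma$, the scattering depth is the only zero of $t(z)-p\cdot h(z)$, and it is simple.

**Proposition 3.1.** *Under the DSR assumption, $A_{\rm WE}F$ is a smooth family of pseudodifferential operators for $|p|<C_0^{-1}$, for every $\chi$. This range is optimal. For each $\delta>0$ there are a DSR background with $C_0=1$ and cutoffs $\psi,\chi$ such that $A_{\rm WE}F$ has an artifact at some $|p|<1+\delta$.*

*Proof.* The first statement is the argument of [13] with the constant tracked (compare [17]). Since $t$ is the sum of the times along the two rays, $|h'|\le C_0|t'|$. Hence $t-p\cdot h$ has nonvanishing derivative for $|p|<C_0^{-1}$.

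For the second statement let $c^{-1}=u(x_1)$, where $u$ is even, nondecreasing for $x_1\ge0$, equal to $1$ on $[0,1]$ and to $1+\delta$ on $[2,\infty)$. The vertical slowness $\nu$ is constant on each ray. The DSR assumption therefore holds for bounded times and for $X$ at a positive distance from the surface.

Let two mirror image rays in the $(x_1,z)$-plane leave $(0,z_0)$ upward, with $0<\nu<1$. When they reach $x_1=\pm\ell$, we have $|p|=p_\nu(\ell):=(u(\ell)^2-\nu^2)^{1/2}<1+\delta$ and

$$
\tfrac12(t-p\cdot h)=g(\ell):=\int_0^\ell \frac{u^2}{p_\nu}\,dx_1-\ell\,p_\nu(\ell).
$$

As $\nu\to0$, $g(2)\to\int_0^2u\,dx_1-2u(2)<0$. For $\ell\geq2$, $g'=\nu^2/p_\nu$ is a positive constant. So for small $\nu$ the function $g$ has a simple zero $\ell_*>2$. Take $z_0$ so large that $\ell_*$ is reached below the surface. Take $\psi$ elliptic at, and concentrated near, the data covector, and $\chi=1$ at the offset $2\ell_*$. Then $A_{\rm WE}$ is elliptic and associated with a graph near this zero. By Theorem 2.1, $A_{\rm WE}F$ moves a singularity from depth $z_0$ to a smaller depth. □

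Horizontal offsets have a further limitation once rays turn. For a vertical reflector $p$ is perpendicular to the dip, so it cannot parameterize all $n-1$ scattering angles.

## 4. REVERSE TIME CONTINUATION OF SOURCES AND RECEIVERS

Let $w$ be a properly supported pseudodifferential operator of order $0$ with principal symbol $4\nu_s\nu_r$ near $K$. For $y,x\in X$ define

$$
(Bd)(y,x,t)=\int\big(G(s,y,\cdot)*G(r,x,\cdot)\big)(t'-t)\,(w\psi d)(s,r,t')\,ds\,dr\,dt'. \tag{4}
$$

Thus $Bd$ is computed by solving the wave equation backward in time, in the source variable and in the receiver variable. Let $\lambda_t(q)$ denote $\lambda(q)$ with its time increased by $t$.

**Lemma 4.1.** *For small $|t|$, $B$ is a Fourier integral operator of order $-5/2$ with the immersed canonical relation*

$$
\big\{\big(y,x,t,-\tau\beta/c(y),-\tau\alpha/c(x),\tau;\ \lambda_t(q)\big)\mid q\in\mathcal P\big\}. \tag{5}
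$$

*Proof.* For $y\in X$ the distribution $G(s,y,t)$ vanishes for small $t$, and $\tau\ne0$ on its wavefront set. Near a ray that meets the surface transversally it is a Lagrangian distribution. Since $\tau\neq0$, it is there a finite sum of terms

$$
\int e^{i\tau(t-\varphi(s,y,v))}a(s,y,v,\tau)\,dv\,d\tau,\qquad v\in\mathbb R^k, \tag{6}
$$

with nondegenerate phase and with $a$ of order $(n-3+k)/2$.

The singularities of a convolution in time come from pairs of covectors with the same $\tau$. Hence $\psi$ removes all contributions that involve a grazing ray. The convolution of two terms (6) has the nondegenerate phase $\tau(t-\varphi_1-\varphi_2)$ and the amplitude $2\pi a_1a_2$. This gives (5) and the order. □

For the amplitudes we need $E=G-G^*$. Its kernel solves $PE=0$ with $E=0$ and $\partial_tE=c^2\delta(y-x_0)$ at $t=0$. By the parametrix of [4], for small $t$ and modulo a smooth function,

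$$
E(y,x_0,t)=\frac1{2\pi}\int_{\mathbb R}\int_{S^{n-1}}e^{i\tau(t-\phi(y,x_0,\beta))}\,b(y,x_0,\beta,\tau)\,d\beta\,d\tau . \tag{7}
$$

Here $\phi$ solves the eikonal equation in $y$, and the $t$-dependence of the amplitude has been removed by integration by parts in $\tau$. The phase and the leading part $b_0$ of $b$ satisfy

$$
\phi=\frac{\beta\cdot(y-x_0)}{c(x_0)}+O(|y-x_0|^2),\qquad
b_0(x_0,x_0,\beta,\tau)=\frac{c(x_0)}{2i\tau}\Big(\frac{|\tau|}{2\pi c(x_0)}\Big)^{n-1}. \tag{8}
$$

The value of $b_0$ is fixed by the initial conditions, since $(\tau,\beta)\mapsto-\tau\beta/c(x_0)$ covers $\mathbb R^n\setminus0$ twice.

Let $Tf=(Gf)|_{z=0}$. The next lemma is a form of reverse time continuation from the boundary, cf. [9].

**Lemma 4.2.** *Suppose $\gamma_{y,\beta}$ first reaches the surface at time $t_s$, transversally. Let $T_1$ be a term (6) that equals $T$ microlocally at this ray and is concentrated near it. There is a pseudodifferential operator $N$, commuting with time translations and with principal symbol $-2i\tau\nu_s$ near the endpoint, such that $T_1^*NT_1=E$ microlocally near the point of the diagonal given by $(y,0,-\tau\beta/c(y),\tau)$.*

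*Proof.* Let $g$ be a distribution on the surface with wavefront set near the endpoint covector. Near $z=0$, geometrical optics gives an upgoing solution $v_+$ and a downgoing solution $v_-$ of the wave equation, modulo smooth functions, both with trace $g$. Their normal derivatives at $z=0$ are $\Lambda_\pm g$, where $\Lambda_\pm$ are time invariant pseudodifferential operators with principal symbols $\pm i\tau\nu_s$. Put $N=\Lambda_--\Lambda_+$.

Let $v=v_+$ for $z>0$ and $v=v_-$ for $z<0$. Near the surface $Pv=\delta(z)Ng$, up to errors that produce no propagating singularities. The singularities of $v$ travel toward the surface and end there. Hence $v_+$ agrees microlocally, just below the surface, with the anticausal solution $G^*(\delta(z)Ng)=T^*Ng$.

Now let $f$ have wavefront set near $(y,0,-\tau\beta/c(y),\tau)$, and take $g=T_1f$. Near the endpoint $Gf$ is upgoing, so it equals $v_+$ microlocally, while $G^*f$ is smooth there. Thus $T^*NT_1f$ and $Ef$ agree microlocally on the last part of the bicharacteristic. Both solve the homogeneous wave equation in $z>0$. By propagation of singularities they agree at its initial point, where $T^*$ may be replaced by $T_1^*$. □

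## 5. THE ANGLE TRANSFORM IN THE SOURCE DIRECTION

Fix an open set $X_0\Subset X$ and a radius $0<R<\operatorname{dist}(X_0,\partial X)$. Let $\chi\in C_0^\infty(\mathbb R^n)$ be supported in the unit ball and equal to $1$ near $0$.

For $\omega\in S^{n-1}$ let $\Pi_\omega$ be a properly supported pseudodifferential operator of order $0$ in $(y,x,t)$, smooth in $\omega$. We require that near the covectors in (5) it be microlocally the identity for $\beta$ near $\omega$, and smoothing for $\beta$ near $-\omega$. For example, its symbol there may be $\vartheta(-c(y)\,\omega\cdot\eta/\tau)$, with $\eta$ dual to $y$ and $\vartheta$ a smooth step function. This filter only separates the two sides of the hyperplane $\omega^\perp$.

We define the angle transform, for $(x,\omega)\in X_0\times S^{n-1}$, by

$$
(Ad)(x,\omega)=2\int_{\omega^\perp}\Big[\partial_t\big(\partial_t-c(x)\,\omega\cdot\nabla_x\big)\Pi_\omega Bd\Big](x+h,x,0)\;\chi(h/R)\,dh, \tag{9}
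$$

where $\nabla_x$ acts on the second argument. To describe its canonical relation, put

$$
\mathcal S=\{q\in\mathcal P\mid \beta\cdot(y-x)=0\},\qquad
\mathcal S_R=\{q\in\mathcal S\mid x\in\overline{X_0},\ |y-x|\le R,\ \lambda(q)\in K\}.
$$

The sets $\mathcal S_R$ are compact, and they decrease to $\mathcal S_0\subset\mathcal C$ as $R\to0$. Write $\theta\in\omega^\perp=T^*_\omega S^{n-1}$ for the covector of $\omega$, and define on $\mathcal S$

$$
\mu(q)=(x,\omega,\xi,\theta)=\Big(x,\ \beta,\ \xi(q),\ \frac{\tau\,(y-x)}{c(y)}\Big). \tag{10}
$$

Thus $\theta$ measures by how much the two rays miss each other. It vanishes exactly for closed pairs.

**Theorem 5.1.** *Let Assumption 1 hold.*

(a) *$A$ is a Fourier integral operator of order $-(n-1)/2$ with the immersed canonical relation $\{(\mu(q);\lambda(q))\mid q\in\mathcal S\}$. Only $q\in\mathcal S_R$ contribute to its wavefront set.*

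(b) *Let Assumption 2 hold. For all $X_0$ and $K$ there is $R_0>0$ such that, for $R\le R_0$, the maps $\lambda$ and $\mu$ are diffeomorphisms from a neighborhood of $\mathcal S_R$ in $\mathcal S$ onto open conic sets. Thus $A$ is associated with the invertible canonical transformation $\kappa=\mu\circ\lambda^{-1}$. On $\mathcal E'(X_0)$ the composition $AF$ is a smooth family $M(\omega)$, $\omega\in S^{n-1}$, of pseudodifferential operators of order $0$.*

(c) *Assumption 2 is necessary, for any transform and any parameter. Suppose that for each $X_0\Subset X$ and each closed pair $q$ with $x\in X_0$ there is a Fourier integral operator $A'$, associated with a canonical transformation and elliptic at $\lambda(q)$, such that $A'F$ is a smooth $(n-1)$-parameter family of pseudodifferential operators on $X_0$. Then Assumption 2 holds.*

*Proof.* (a) Write $A=LB$, and let $(y,\tilde x,t)$ be the input variables of $L$. The kernel of $L$ results from applying an operator of order $2$ in these variables to

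$$
\chi((y-x)/R)\,\delta(\omega\cdot(x-y))\,\delta(x-\tilde x)\,\delta(t).
$$

It is therefore a conormal distribution of order $3-n/2$, with phase

$$
k\,\omega\cdot(x-y)+\tilde\eta\cdot(x-\tilde x)-\tau t,\qquad (k,\tilde\eta,\tau)\in\mathbb R^{n+2}.
$$

The input covector is $(\eta,\tilde\eta,\tau)$ with $\eta=k\omega$. The output covector is $\xi=k\omega+\tilde\eta$, $\theta=k(x-y)$.

Matching with (5) gives $k\omega=-\tau\beta/c(y)$, so $\omega=\pm\beta$. The filter $\Pi_\omega$ leaves only $\omega=\beta$, $k=-\tau/c(y)$. This yields $q\in\mathcal S$ and (10). The output covector is not zero: if $\theta=0$ the pair is closed, and then $\xi\ne0$ by Assumption 1.

The part $k\tau<0$ of the relation of $L$ projects diffeomorphically onto the submanifold $\{t=0,\ \eta\cdot(y-\tilde x)=0\}$ of the region $\eta\neq0$, $\tau\ne0$. The composition with (5) is thus transversal if $t$ and

$$
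f(q)=\beta\cdot(y-x)
$$

have independent differentials on $\mathcal P\times\mathbb R$. They do, because $\partial_yf=\beta\ne0$. The composition theorem proves (a).

(b) By (2), on $\mathcal S=\{f=0\}$ we have

$$
Vf=c(y)+c(x)\,\alpha\cdot\beta-(y-x)\cdot\nabla c(y). \tag{11}
$$

On $\mathcal C$ this equals $c(x)(1+\alpha\cdot\beta)$, which is positive whatever the dip. So along $\mathcal C$ the hypersurface $\mathcal S$ is transversal to the fibers of $\lambda$, and $\lambda|_{\mathcal S}$ is a local diffeomorphism. By (a), $\lambda$ and $\mu$ pull back the two symplectic forms to the same form on $\mathcal S$. Hence $\mu$ is a local diffeomorphism along $\mathcal C$ as well.

The map $\lambda$ is injective on $\mathcal C$ by Assumption 2. The map $\mu$ is injective on $\mathcal C$ because there

$$
\xi\cdot\beta=-\frac{\tau(1+\alpha\cdot\beta)}{c}\neq0,\qquad \tau=-\frac{c\,|\xi|^2}{2\,\xi\cdot\beta},\qquad \alpha=-\beta-\frac{c\,\xi}{\tau}, \tag{12}
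$$

and $t_s,t_r$ are the times at which the rays first reach the surface.

A local diffeomorphism that is injective on a compact set is injective on a neighborhood of that set. Indeed, two sequences of distinct points with equal images that approach the set would have subsequences with a common limit, contradicting local injectivity. We apply this, modulo dilations, to $\lambda$ and $\mu$ on $\mathcal S_0$. The resulting neighborhood contains $\mathcal S_R$ for all small $R$. This proves the first assertion.

Since $A$ is now associated with a graph, its composition with (3) is transversal. Suppose $q\in\mathcal S_R$, and $q'$ is a closed pair with scattering point in $X_0$ and $\lambda(q')=\lambda(q)$. Then $q'\in\mathcal S_0$, so $q'=q$ by injectivity. Hence $AF$ is a Fourier integral operator of order $-(n-1)/4$ with relation contained in

$$
\{(x,\omega,\xi,0;\ x,\xi)\}.
$$

Its kernel is thus conormal to $\{x=x_0\}$ in $X_0\times S^{n-1}\times X_0$, with an amplitude of order $0$. This is the second assertion.

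(c) Call a closed pair *simple* if no other closed pair has the same $\lambda$ and the same $x$. We first show that simple pairs are dense in $\mathcal C$.

By Assumption 1, $\lambda$ determines both rays. If a pair is not simple, then $x$ is a self-intersection point of the source ray, followed from the surface for as long as it stays in $z>0$. At such a point the two tangents are not parallel. Equal tangents would make the ray periodic and bring it back to the surface earlier, and opposite tangents would force its velocity to vanish halfway. So the ray has at most countably many self-intersections. Moving $x$ slightly along the source ray, with $\alpha$ fixed, therefore gives simple pairs arbitrarily close to the given one.

At a simple pair no cancellation can occur, so by Theorem 2.1 the corresponding point of (3) lies in $\mathrm{WF}'(F)$. Since the wavefront set is closed, it contains all of (3).

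Now let $q_1\ne q_2$ be closed pairs with $\lambda(q_1)=\lambda(q_2)=\lambda_0$. Choose $X_0$ containing both scattering points. Let $A'$ be as in the statement, with canonical transformation $\kappa'$ and parameter $p$. Applying a parametrix of $A'$ to $A'F$ shows that, over $X_0$ and near $\lambda_0$, $\mathrm{WF}'(F)$ lies in

$$
\mathcal C'=\{(\lambda;x,\xi)\mid \kappa'(\lambda)=(x,p,\xi,0)\text{ for some }p\}.
$$

This is a manifold of dimension $3n-1=\dim\mathcal C$ on which the projection to $\lambda$ is injective. So $q_1$ and $q_2$ have the same image in $\mathcal C'$, and disjoint neighborhoods of them are immersed onto neighborhoods of that image. Then no pair near $q_1$ is simple, a contradiction. □

The weights in (4) and (9) involve the background only at the surface and near the image point. They already give the correct amplitude.

**Proposition 5.2.** *In the situation of Theorem 5.1(b), let $q$ be a closed pair with $\mu(q)=(x,\omega,\xi,0)$, $x\in X_0$. The principal symbol of $M(\omega)$ at $(x,\xi)$ is $\psi(\lambda(q))$. In particular $A$ is elliptic at $\lambda(q)$ if $\psi$ is. Outside $\mu(\mathcal S_0)$ the family $M$ is microlocally smoothing.*

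*Proof.* The last statement was shown in the preceding proof. That proof also shows that only the parts of $B$ and $F$ near $q$ contribute at $\mu(q)$. These parts are built from two terms (6), $T_1$ for the source ray and $T_2$ for the receiver ray. Let $N_1,N_2$ be given by Lemma 4.2.

Near $\lambda(q)$ the product $N_1N_2$ is pseudodifferential in $(s,r,t)$, with principal symbol $-4\tau^2\nu_s\nu_r$. This is the principal symbol of $w\partial_t^2$. At the principal level we may therefore take out the factor $\psi(\lambda(q))$ and replace $w\partial_t^2$ by $N_1N_2$. The operators $T_j^*N_jT_j$ are convolutions in time. By Lemma 4.2 and (7), the kernel of $BF$ is then replaced, microlocally, by

$$
\frac{2c(x_0)^{-3}}{2\pi}\int e^{i\tau(t-\phi(y,x_0,\beta)-\phi(x,x_0,\alpha))}\,b(y,x_0,\beta,\tau)\,b(x,x_0,\alpha,\tau)\,d\beta\,d\alpha\,d\tau, \tag{13}
$$

with $\beta,\alpha$ near their values at $q$. Here $\Pi_\omega$ acts as the identity. At $x=x_0$ the operator $2\partial_t(\partial_t-c\,\omega\cdot\nabla_x)$ multiplies the leading amplitude by $2(i\tau)^2(1+\omega\cdot\alpha)$.

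Set $t=0$ and $y=x+h$, and apply stationary phase in $(h,\beta)\in\omega^\perp\times S^{n-1}$. For $x=x_0$ the critical point of $\phi(x+h,x_0,\beta)$ is $(0,\omega)$. By (8) the Hessian there has the block form

$$
\begin{pmatrix} * & c^{-1}I\\ c^{-1}I&0\end{pmatrix}.
$$

It has signature $0$, and the stationary phase factor is $(2\pi c/|\tau|)^{n-1}$. For $x$ near $x_0$ the critical value is $\omega\cdot(x-x_0)/c+O(|x-x_0|^2)$.

What remains is an integral in $(\alpha,\tau)$. Its phase vanishes for $x=x_0$, so it can be written as $(x-x_0)\cdot\xi$, where $\xi$ is homogeneous in $\tau$ and equals $-\tau(\omega+\alpha)/c$ for $x=x_0$. Its leading amplitude for $x=x_0$ is

$$
\frac{2c^{-3}}{2\pi}\cdot2(i\tau)^2(1+\omega\cdot\alpha)\cdot\frac{c^2}{(2i\tau)^2}\Big(\frac{|\tau|}{2\pi c}\Big)^{n-1}
=(2\pi)^{-n}c^{-n}|\tau|^{n-1}(1+\omega\cdot\alpha).
$$

On the other hand, for $x=x_0$,

$$
d\xi=c^{-n}|\tau|^{n-1}(1+\omega\cdot\alpha)\,d\alpha\,d\tau .
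$$

With $\xi$ as integration variable the kernel is thus $(2\pi)^{-n}\int e^{i(x-x_0)\cdot\xi}a\,d\xi$, where the leading part of $a$ equals $1$ on the diagonal. □

**Remark 5.3.** The radius $R_0$ depends on $c$, $X_0$ and $K$, and not on the frequency. By (a) and (11), an artifact at a larger radius requires a pair $q\in\mathcal S_R$ that is not closed but has $\lambda(q)\in\Sigma$. The two rays of a reflection must then come within distance $R$ of each other again, with the same total time and with the offset perpendicular to the source ray.

## 6. OBSTRUCTIONS TO A TRANSFORM ON ALL DATA

The transformation $\kappa$ is defined near the reflection covectors. One would like an invertible transform on all of $\Gamma$, not necessarily of the form (9). If it is to image each reflection at its scattering point and source direction, its canonical transformation $\kappa'$ must satisfy

$$
\kappa'(\lambda(q))=\mu(q)\qquad\text{for closed pairs } q. \tag{14}
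$$

We show that Assumptions 1 and 2 do not suffice for this, in any dimension.

**Lemma 6.1.** *A map $(\omega,\theta)$ from an $(n-1)$-sphere to $T^*S^{n-1}$ that is transversal to the zero section meets it an even number of times.*

*Proof.* Modulo $2$, the number of zeros is the top Stiefel–Whitney number of $\omega^*T^*S^{n-1}$. This bundle is stably trivial. □

**Theorem 6.2.** *Let $n\geq2$ and $X=\{z>0\}$. For each of the following statements there are $c$ and $\Gamma$, satisfying Assumptions 1 and 2 and with $\Sigma$ a closed submanifold of $\Gamma$, for which it is true.*

(a) *No injective canonical transformation $\Gamma\to T^*(X\times S^{n-1})\setminus0$ satisfies (14).*

(b) *There is a compact disc $D\subset\Gamma$ such that every canonical transformation defined near $D$ and satisfying (14) has $\theta=0$ at some point of $D\setminus\Sigma$.*

In case (b), an event that no scatterer in the background can produce is imaged as flat. The example for (a) uses rays that return to the surface. The one for (b) shows that the obstruction also arises at depth.

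*Proof.* (a) Let $c=c(z)$ be nondecreasing, constant for $z\le-1$, and equal to $1+z$ for $z\ge0$. Rays that leave $X$ do not return, and rays in $X$ are geodesics of hyperbolic space.

Consider all non-grazing covectors with $t>0$. Remove the closed set of those whose rays, traced into $z\ge0$ for times $t_s,t_r\ge0$ with $t_s+t_r=t$, meet on the surface. Let $\Gamma$ be what remains. Direct rays are among those removed, so Assumption 1 holds. Distinct hyperbolic geodesics meet at most once, and if the two rays coincide then $t_s=t_r=t/2$. So Assumption 2 holds. By the choice of $\Gamma$ the immersion $\lambda:\mathcal C\to\Gamma$ is proper, so $\Sigma$ is a closed submanifold.

Every $(x,\alpha,\beta,\tau)$ with $\alpha\ne-\beta$, and with neither direction pointing straight down, gives a closed pair. By (12), $\mu(\mathcal C)$ is dense in $\{\theta=0\}$. A map $\kappa'$ as in the statement is open and injective, so $\Sigma$ is dense in the preimage of $\{\theta=0\}$. Being closed, $\Sigma$ equals this preimage.

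Fix $s$, $\tau$, $\sigma\ne0$ and $\rho=0$, and let $(r,t)$ vary. The receiver ray is vertical. The source ray $(x'(u),z(u))$, traced from the surface, returns to it at a point $r_0$ at a time $t_0$. This $n$-dimensional slice meets $\Sigma$ in the regular arc

$$
(r,t)=\big(x'(u),\ u+\log(1+z(u))\big),\qquad 0<u<t_0 .
$$

The slice is transversal to $\Sigma$. Indeed, an infinitesimal variation of a closed pair that fixes $s,\sigma,\rho,\tau$ can only move $x$ along the source ray, so the tangent spaces intersect in a line.

The arc ends at $(r_0,t_0)$, the only point of the slice outside $\Gamma$. A small sphere about this point in the slice thus meets $\Sigma$ once, transversally. Restricting $\kappa'$ to this sphere contradicts Lemma 6.1.

(b) We first construct two closed pairs with the same data covector, and then delete such covectors. Let $m_1,m_2$ be the points of the $z$-axis at depths $1$ and $2$. The axis will be the source ray.

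For the receiver ray take a smooth embedded curve in the $(x_1,z)$-plane as follows. It starts vertically from the surface at $x_1=3$, descends, and crosses the axis horizontally at $m_2$. It then turns upward and back, crosses the axis horizontally at $m_1$, and continues straight to $x_1=2$. It is straight near the surface and near the crossings, and meets the axis nowhere else.

Let $\ell$ be arclength, $k(\ell)$ the curvature vector, and $v$ the normal coordinate in a thin tube about the curve. Put $\log c=g(\ell)-k(\ell)\cdot v$ near the curve, and cut off in $v$ so that $c=1$ outside the tube. By (2) the curve is a ray. Choose $g$, supported strictly between the two crossings, so that the travel time from $m_2$ to $m_1$ is $1$. For a thin tube, $c=1$ near the axis and near $z\le0$.

The closed pairs $q_1,q_2$ at $m_1,m_2$ now have the same data covector $\lambda_0$, and the rays have no other meeting point within the total time. Hence, for a small conic neighborhood $\Gamma_0$ of $\lambda_0$, all closed pairs lie near $q_1$ or $q_2$. They give two sheets $\Sigma_1,\Sigma_2$. By (11), $\mu\circ\lambda^{-1}$ near $q_j$ defines a local canonical transformation $\kappa_j$, and $\Sigma_j=\{\theta^{(j)}=0\}$. Here $\theta^{(j)}\in\mathbb R^{n-1}$ is the $\theta$-component of $\kappa_j$ in a convex chart of $S^{n-1}$ about the upward direction.

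The symplectic orthogonal of $T_{\lambda_0}\Sigma_j$ is spanned by the vectors $\partial/\partial\omega_i$, which rotate the source ray about $m_j$. A straight line cannot rotate about both $m_1$ and $m_2$. So the two orthogonals intersect trivially, and the sheets are transversal. Thus $\theta^{(1)},\theta^{(2)}$ are part of a coordinate system at $\lambda_0$.

Put $\Gamma=\Gamma_0\setminus(\Sigma_1\cap\Sigma_2)$. Assumptions 1 and 2 hold on $\Gamma$. With the remaining coordinates fixed at their values at $\lambda_0$, and $\epsilon$ small, let

$$
D=\{\theta^{(1)}=a,\ \ \theta^{(2)}=(\epsilon^2-|a|^2)e_1\mid |a|\le\epsilon\}\subset\Gamma,\qquad e_1=(1,0,\dots,0).
$$

This disc meets $\Sigma_1$ at its center and $\Sigma_2$ along its boundary.

Let $\kappa'$ satisfy (14), so that $\kappa'=\kappa_j$ on $\Sigma_j$. Up to sign, $d\theta_i$ is the contraction of the symplectic form with $\partial/\partial\omega_i$, a vector tangent to $\{\theta=0\}$. Hence the $\theta$-component of $\kappa'$ satisfies $d\theta=d\theta^{(j)}$ at points of $\Sigma_j$. On $D$ it therefore has a nondegenerate zero at the center, and $\theta=(\epsilon^2-|a|^2)(e_1+o(1))$ as $|a|\to\epsilon$.

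On the boundary of a slightly smaller disc, $(\omega,\theta)$ thus takes values in the convex set where $\omega$ lies in the chart and $\theta\cdot e_1>0$. Extend it within this set over a second disc. If $\theta$ had no zero on $D\setminus\Sigma$, the resulting map of a sphere would contradict Lemma 6.1. □

**Remark 6.3.** In the first example, rays of closed pairs leave each point in almost every direction. No pseudodepth is monotone along all of them. This background therefore satisfies the hypotheses of Theorem 5.1(b), but not those of [13, 16, 17].

## 7. ANNIHILATORS

We follow the construction in [13, section 8], and add one operator that accounts for the data outside the offset cutoff. Let Assumptions 1 and 2 hold. Take $R\le R_0$ so small that $\xi\ne0$ on $\mathcal S_R$. Let $X_1\Subset X_0$, and let $\psi_0$ be a cutoff whose microsupport lies in a compact conic set $K_0$ on which $\psi$ is elliptic. Put

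$$
\mathcal C_1=\{q\in\mathcal C\mid x\in\overline{X_1},\ \lambda(q)\in K_0\}.
$$

By Proposition 5.2, $M(\omega)$ has a smooth family of microlocal parametrices near $\mu(\mathcal C_1)$. Where $\xi\neq0$, this family acts as a pseudodifferential operator $M^{-1}$ in $(x,\omega)$. Then $\widetilde A=M^{-1}A$ is associated with $\kappa$, and

$$
(\widetilde AF\delta c)(x,\omega)=\delta c(x)\qquad\text{microlocally near }\mu(\mathcal C_1), \tag{15}
$$

to all orders. Let $\widetilde A^{-1}$ be a Fourier integral operator of order $(n-1)/2$, associated with $\kappa^{-1}$, that inverts $\widetilde A$ microlocally near $\lambda(\mathcal C_1)$. Let $\Theta_1,\dots,\Theta_n$ be the Cartesian components of the gradient on $S^{n-1}$.

**Corollary 7.1.** *The pseudodifferential operators*

$$
W_0=\psi_0\,(I-\widetilde A^{-1}\widetilde A),\qquad W_j=\psi_0\,\widetilde A^{-1}\Theta_j\widetilde A,\quad j=1,\dots,n,
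$$

*map $F\delta c$ to smooth functions for every $\delta c\in\mathcal E'(X_1)$. At each covector outside $\Sigma$ where $\psi_0$ is elliptic, at least one of them is elliptic.*

*Proof.* The wavefront set of $W_jF\delta c$ lies in $\lambda(\mathcal C_1)$. There $W_0$ is smoothing, and the other $W_j$ annihilate the data by (15).

Suppose $\psi_0$ is elliptic at a covector and $W_0$ is not. Then $\widetilde A^{-1}\widetilde A$ has principal symbol $1$ there, so the covector is $\lambda(q)$ for some $q\in\mathcal S_R$. By Egorov's theorem and (10), the principal symbol of $(W_1,\dots,W_n)$ there is $i\psi_0\,\tau(y-x)/c(y)$. It vanishes only if $q$ is closed. □

Hence, if all $W_jd$ are smooth, every singularity of $d$ at which $\psi_0$ is elliptic is kinematically a reflection in the background $c$, whether or not the rays turn.
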